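\documentclass{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ess}{\textsc{Essence}}

\begin{document}
\title{Tethers and extreme $2$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  McCammond and Wise showed that, over a $2$-complex with a splitting
  windmill, a minimal area disc diagram with reduced boundary cycle
  either is a single $2$-cell or has two extreme $2$-cells.  We give a
  short proof of their theorem in its full generality.  The $2$-cells
  of the diagram are tied to the point at infinity by disjoint arcs,
  one through each gap between the blades of the windmill, and a
  $2$-cell which is innermost for this system of arcs is extreme.
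\end{abstract}

\maketitle

This article gives a short proof of the main theorem of McCammond and
Wise on windmills \cite[Theorem~4.14]{MW10}.  The original proof, which
is the only one we know of, shows that a certain graph in the diagram
is a forest.  It then passes through three auxiliary trees, which
handle in turn the diagrams with connected windmill, the non-singular
diagrams and the singular ones.  We replace this by one walk in the
dual graph and one innermost choice, and these apply to all diagrams
alike.  The step of \cite{MW10} that we keep is the observation, in the
proof of their Theorem~4.1, that a backtrack in the graph bounding the
windmill yields a cancellable pair.  After recalling diagrams in
\S~\ref{sec:defs} and windmills in \S~\ref{sec:windmill}, we construct
arcs called tethers in \S~\ref{sec:tethers}, use them to find extreme
$2$-cells in \S~\ref{sec:extreme}, and give a sample application in
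\S~\ref{sec:apps}.  The result, restated below as
Theorem~\ref{thm:extreme}, is the following.

\begin{mainthm}[McCammond--Wise]
  Let $Z$ be a splitting windmill in a $2$-complex $X$, and let
  $D\to X$ be a minimal area disc diagram whose boundary cycle is
  non-trivial and immersed.  Unless $D$ is a single $2$-cell, at least
  two of its $2$-cells are extreme with respect to $Z$.
\end{mainthm}

\section{Basic Definitions}\label{sec:defs}

This section fixes our conventions, which agree with those of
\cite{MW10}.  Curves in the plane are always piecewise linear.

\begin{defn}[Complexes]\label{def:complexes}
  All $2$-complexes are combinatorial.  A \emph{$2$-cell} is a polygon
  $R$ together with its characteristic map, which need not be injective
  on $\partial R$.  A closed path is \emph{immersed} if it has no
  backtrack, even at its basepoint, and the boundary cycle of every
  $2$-cell is assumed to be immersed.  It follows that \emph{the
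  boundary cycle of a $2$-cell is never a cyclic permutation of its own
  inverse}.  Otherwise the attaching map would be invariant under a
  reflection of the circle $\partial R$, and it would not be locally
  injective at the fixed points.
\end{defn}

\begin{defn}[Diagrams]
  A \emph{disc diagram} over $X$ is a finite contractible $2$-complex
  $D\subset\R^2$ with a combinatorial map $D\to X$.  Its
  \emph{boundary cycle} is the closed path around its outside, and its
  \emph{area} is its number of $2$-cells.  It has \emph{minimal area}
  if no diagram with the same boundary cycle in $X$ has smaller area.
  Two distinct $2$-cells of $D$ are a \emph{cancellable pair} if their
  boundaries, read from a common $0$-cell $v$, one clockwise and the
  other counterclockwise, map to the same path in $X$.
\end{defn}

We use van Kampen's lemma in the following form \cite[\S~V.1]{LS77}: if
an immersed closed path is equal in $\pi_1X^1$ to a product of $m$
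conjugates of boundary cycles of $2$-cells and their inverses, then it
bounds a disc diagram of area at most $m$.  The next lemma is standard
(see \cite{Ol91}), and we include a proof for completeness.

\begin{lem}[Cancellation]\label{lem:minimal}
  A minimal area disc diagram $D\to X$ with immersed boundary cycle $P$
  contains no cancellable pair.
\end{lem}

\begin{proof}
  Let $D$ have area $k$, and puncture the plane once in each $2$-cell.
  The punctured plane retracts to $D^1$ and so maps to $X^1$.  Up to
  homotopy, a large circle maps to $P$ and a small circle about a
  puncture maps to the boundary cycle of its $2$-cell.  Suppose that
  two $2$-cells cancel at $v$, with common reading $w$.  In each
  polygon, join the puncture to the vertex where the reading starts.
  This gives an arc through $v$ between the two punctures.  The
  boundary of a thin disc $N$ around the arc maps to a loop homotopic
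  to $ww^{-1}$ in $X^1$, so the map can be redefined on $N$ with no
  punctures.  Only $k-2$ punctures remain.  Hence $P$ is a product of
  $k-2$ conjugates as above, and $D$ does not have minimal area.
\end{proof}

Since this argument counts conjugates in $\pi_1X^1$, it also excludes
cancellable pairs at $0$-cells created by subdividing the $1$-cells.

\section{Windmills}\label{sec:windmill}

Here we recall Definitions~3.2, 3.6 and~3.7 of \cite{MW10}, and we name
the parts into which a windmill divides the boundary of a $2$-cell.

\begin{defn}[Windmills]
  Let $Y$ be a subcomplex of some subdivision of $X$, let $Z$ be the
  closure of $X\setminus Y$, and let $\Gamma=Y\cap Z$.  Then $Z$ is a
  \emph{windmill} if every $2$-cell $\phi:R\to X$ satisfies two
  conditions.  First, $\phi^{-1}(Z\setminus\Gamma)$ is connected.
  Second, apart from isolated points of $\partial R$, the set
  $\phi^{-1}(\Gamma)$ consists of $n\geq 2$ disjoint closed arcs, each
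  meeting $\partial R$ in exactly its two endpoints.  We call these
  arcs \emph{chords}.  The number $n$ may depend on $R$.
\end{defn}

\begin{defn}[Caps and blades]
  Subdivide the $1$-cells of $X$, and of diagrams over $X$, at the
  points of $\Gamma$.  Each open $1$-cell now lies over either
  $Y\setminus\Gamma$ or $Z\setminus\Gamma$, and we call it \emph{light}
  or \emph{dark} accordingly.  The chords cut a $2$-cell $R$ into $n+1$
  regions.  Exactly one of them maps to $Z$, and it borders every chord
  because $\Gamma$ lies in the closure of $X\setminus Y$.  Each other
  region is therefore cut off by a single chord.  Thus
  \[\partial R=C_1B_1C_2B_2\cdots C_nB_n,\]
  where the \emph{caps} $C_i$ are non-trivial light paths and the
  \emph{blades} $B_i$ are non-trivial dark paths.  Each cap is
  homotopic in $R$, relative to its endpoints, to one of the chords.
\end{defn}

Redundant $2$-cells and $2$-cells attached by proper powers produce
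several copies of what is in effect the same chord.  The essence of
$\Gamma$ keeps one of them.

\begin{defn}[Splitting windmills]\label{def:splitting}
  The \emph{label} of an oriented cap of $R$ is the closed path in $X$
  obtained by reading all of $\partial R$, starting with that cap and
  continuing in its direction.  Two chords are \emph{equivalent} if
  their caps can be oriented to have the same label.  The graph
  $\Ess(\Gamma)\subset\Gamma$ consists of the vertices of $\Gamma$ and
  one chord from each equivalence class.  The windmill is
  \emph{splitting} if $\Ess(\Gamma)\hookrightarrow X$ is
  $\pi_1$-injective on each component.
\end{defn}

If a cap $C$ has label $CT$, then $C^{-1}$ has label $C^{-1}T^{-1}$,
which differs from $CT$ by Definition~\ref{def:complexes}.  So every
oriented cap determines an oriented edge of $\Ess(\Gamma)$, homotopic
to it in $X$ relative to its endpoints.  Reversing the cap reverses the
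edge, and two oriented caps determine the same oriented edge exactly
when they have the same label.

\section{Tethers}\label{sec:tethers}

In this section and the next, $Z$ is a splitting windmill in $X$ and
$\psi:D\to X$ is a minimal area disc diagram with non-trivial immersed
boundary cycle.  We work in the dual graph of $D$, as in the method of
pictures \cite{Ro79}; see \cite{DH94} for the use of pictures in
spelling theorems.

\begin{defn}[Dual graphs]
  Regard $D$ as a subset of $S^2=\R^2\cup\{\infty\}$.  The \emph{faces}
  are the $2$-cells of $D$ and the \emph{outer face} $S^2\setminus D$,
  an open disc attached along the boundary cycle.  Choose a
  \emph{center} in each face, using $\infty$ for the outer face.  The
  \emph{dual graph} $D^*$ has the centers as vertices.  For each
  $1$-cell $e$ it has an edge $e^*$, possibly a loop, which crosses $e$
  at its midpoint and joins the centers of the faces on either side.
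  Let $\Delta\subset D^*$ consist of all the vertices and the edges
  dual to dark $1$-cells.

  The edges of $\Delta$ cut a small neighborhood of each vertex into
  \emph{corners}.  A corner at the center of a $2$-cell $R$
  \emph{points to} the part of $\partial R$ between two consecutive
  dark sides.  This part is either a cap or a single $0$-cell.
\end{defn}

\begin{defn}[Tethers]
  A \emph{tether} for a cap $C$ of a $2$-cell $R$ in $D$ is an arc from
  the center of $R$ to $\infty$ which starts in the corner pointing to
  $C$ and meets $\Delta$ only at its endpoints.
\end{defn}

The splitting and minimality hypotheses are used only in the next
lemma.

\begin{lem}[Tethers exist]\label{lem:tethers}
  There are tethers with pairwise disjoint interiors, one for each cap
  of each $2$-cell of $D$.
\end{lem}

\begin{proof}
  Start in the corner pointing to a cap $C$ and walk around the
  boundary of a thin regular neighborhood of $\Delta$, keeping $\Delta$
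  on the left.  We claim that the walk reaches a corner at $\infty$.

  Suppose it closes up without doing so.  It then alternates between
  turning counterclockwise through a corner at the center of a $2$-cell
  and running beside an edge of $\Delta$.  When it runs beside $e^*$
  from one corner to the next, the path pointed to by the first corner
  ends where the path pointed to by the second begins, namely at the
  end of $e$ on the walker's side of $e^*$.  Hence the caps
  $C=C_1,\ldots,C_m$ pointed to along the way, each read
  counterclockwise in its own $2$-cell, form a closed path in $D$.

  As $D$ is contractible, the corresponding closed path of length
  $m\geq1$ in $\Ess(\Gamma)$ is null-homotopic in $X$.  As $Z$ is
  splitting, it is null-homotopic in the graph $\Ess(\Gamma)$, so it
  backtracks.  Thus $C_i^{-1}$ and $C_{i+1}$ have the same label for
  some $i$ modulo $m$.  These labels are the boundaries of two
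  $2$-cells of $D$, read clockwise and counterclockwise respectively
  from the $0$-cell where $C_i$ ends and $C_{i+1}$ begins.  The two
  $2$-cells cannot coincide, by Definition~\ref{def:complexes}, and
  they cannot be distinct, by Lemma~\ref{lem:minimal}.  This proves the
  claim.

  So each corner pointing to a cap lies in a component of
  $S^2\setminus\Delta$ with $\infty$ in its closure.  Now draw the
  tethers one at a time.  When a component is cut along a tether, each
  resulting piece runs along a side of that tether and so still has
  $\infty$ in its closure.  The next tether can therefore always be
  drawn.
\end{proof}

\section{Extreme $2$-Cells}\label{sec:extreme}

We now show that an innermost $2$-cell for a system of tethers is
extreme.  Note that every $0$-cell of $D$ has valence at least $2$,
because $D$ is not a point and every face, including the outer one, has
an immersed boundary cycle.

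\begin{defn}[Extreme $2$-cells]
  Following \cite[Definition~4.11]{MW10}, we call a $2$-cell $R$ of $D$
  \emph{extreme with respect to $Z$} if $\partial R=SQ$, where $Q$ is a
  subpath of the boundary cycle of $D$ and at most one component of
  $S\cap\psi^{-1}(Z)$ is more than a point.  The condition on $S$ says
  that it lies within one blade and the two adjacent caps.
\end{defn}

\begin{lem}[Empty discs]\label{lem:empty}
  Let $V\subset S^2$ be an open disc which is bounded by a simple cycle
  of length $\ell$ in $D^*$ and contains no center.  Then $\ell\geq2$,
  and if $\ell=2$ then every $0$-cell of $D$ in $V$ has valence $2$.
\end{lem}

\begin{proof}
  The graph $D^1\cap\overline V$ is a forest, since a cycle in it would
  enclose a center.  It has no isolated vertices, and its only leaves
  are the $\ell$ points where it meets $\partial V$.  Such a forest has
  at least two leaves, and it is an arc if it has exactly two.
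\end{proof}

\begin{thm}[Extreme $2$-cells exist]\label{thm:extreme}
  Let $Z$ be a splitting windmill in a $2$-complex $X$, and let
  $\psi:D\to X$ be a minimal area disc diagram whose boundary cycle is
  non-trivial and immersed.  Unless $D$ is a single $2$-cell, at least
  two of its $2$-cells are extreme with respect to $Z$.
\end{thm}

\begin{proof}
  If $D$ has area at most $1$, then $D^1$ is a connected graph with
  $\chi(D^1)\geq0$ and all valences at least $2$.  So it is a circle,
  and $D$ is a single $2$-cell.  Suppose then that $D$ has at least two
  $2$-cells, and let $R_0$ be any one of them.  It suffices to find an
  extreme $2$-cell $R\neq R_0$, since we may then repeat the argument
  with $R$ in place of $R_0$.

  Fix tethers as in Lemma~\ref{lem:tethers}.  The $n\geq2$ tethers of a
  $2$-cell $R\neq R_0$ divide $S^2$ into $n$ sectors, one for each
  blade of $R$.  Let $L_R$ be the simple closed curve bounding the
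  sector that contains the center of $R_0$, and let $U_R$ be the open
  disc on the other side of $L_R$.  Choose $R$ so that $U_R$ contains
  as few centers as possible.  Then it contains none.  Indeed, suppose
  it contains the center of $R'$.  The curves $L_R$ and $L_{R'}$ meet
  only at $\infty$, so $L_{R'}\setminus\{\infty\}\subset U_R$.  Thus
  one side of $L_{R'}$ lies in $U_R$.  This side misses the center of
  $R_0$, so it is $U_{R'}$.  It also misses the center of $R'$,
  contradicting the choice of $R$.

  Write $\partial R=SQ$, where $S$ consists of the blade of the sector
  bounded by $L_R$ and the two adjacent caps.  Since $n\geq2$, the path
  $Q$ is non-trivial, and its first and last sides $e$ and $f$ are
  dark.  The edges $e^*$ and $f^*$ leave the center $r$ of $R$ into
  $U_R$.  They belong to $\Delta$, so they cannot cross $L_R$, and each
  of them must end at $r$ or at $\infty$.  A loop at $r$ would bound a
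  disc in $U_R$, contrary to Lemma~\ref{lem:empty}.  So both end at
  $\infty$, which means that $e$ and $f$ border the outer face.

  If $Q$ has only one side, it is therefore a subpath of the boundary
  cycle of $D$.  Otherwise $e^*\cup f^*$ bounds a disc $V\subset U_R$.
  This disc contains the wedge of $R$ from $r$ to the part of $Q$
  between the midpoints of $e$ and $f$, and so it contains every
  interior $0$-cell of $Q$.  By Lemma~\ref{lem:empty} these $0$-cells
  all have valence $2$.  Hence the boundary cycle of $D$, which
  traverses $e$, follows $Q$ all the way to $f$.  In both cases $R$ is
  extreme.
\end{proof}

\begin{rem}[The unsubdivided diagram]
  The ends of $Q$ can be taken to be $0$-cells of the original diagram.
  Since $D^1$ is not a circle, $\partial R$ passes through a $0$-cell
  of valence at least $3$.  Prolong $Q$ in both directions until it
  reaches such $0$-cells.  It remains a subpath of the boundary cycle,
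  and $S$ only shrinks.
\end{rem}

\section{An application to spelling}\label{sec:apps}

The applications in \cite[\S~5]{MW10} rely on their \S~4 only through
the statement of Theorem~\ref{thm:extreme}.  They combine it with the
perimeter method of \cite{MW05} to obtain coherence; all one-relator
groups have since been shown to be coherent by Jaikin-Zapirain and
Linton \cite{JZL25}.  To illustrate the theorem itself we deduce a
spelling theorem of the kind found in \cite[Theorem~5.10]{MW10}.  For
related results about staggered complexes with torsion, under different
hypotheses, see \cite{HP84}, \cite[Theorem~4.11]{LW13} and \cite{St18}.

\begin{cor}
  Let $W=A_1B_1\cdots A_kB_k$, where the $A_i$ and the $B_i$ are
  non-empty reduced words in disjoint alphabets $A$ and $B$
  respectively, and let $G=\langle A\cup B\mid W^N\rangle$ with
  $kN\geq2$.  Suppose that $A_1,\ldots,A_k$ generate a subgroup of rank
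  $k$ in the free group on $A$.  Then every non-empty cyclically
  reduced word representing $1$ in $G$ has a cyclic subword $Q$ such
  that some $QS$ is a cyclic permutation of $W^{\pm N}$, with
  $S^{\pm1}$ a subword of $A_iB_iA_{i+1}$ for some $i$ modulo $k$.
\end{cor}

\begin{proof}
  In the standard $2$-complex of $G$, cut off each of the $kN$
  syllables $A_i$ of the relator by a chord.  Let $Y$ be the union of
  the regions cut off and the $1$-cells labeled by $A$.  Then $Z$ is a
  windmill with caps $A_i$ and blades $B_i$, and $\Ess(\Gamma)$ is a
  bouquet of $k$ circles representing $A_1,\ldots,A_k$.  Magnus's
  Freiheitssatz \cite[\S~IV.5]{LS77} states that a set of generators
  omitting a letter of the cyclically reduced relator is a basis of a
  free subgroup.  So the free group on $A$ embeds in $G$, and $Z$ is
  splitting.  Apply Theorem~\ref{thm:extreme} to a minimal area diagram
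  for the given word, taking $S$ empty if it is a single $2$-cell.
\end{proof}

\end{document}
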